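\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}

\begin{document}
\title{Proper harmonic embeddings in low codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an open Riemannian manifold $M$ of dimension $n\ge3$, we show that every proper smooth embedding $M\to\R^N$ with $N\ge n+3$ is isotopic to a proper harmonic embedding, and that for $N=n+2$ the maximum principle is the only obstruction. We also deform every immersion of positive codimension to a proper harmonic immersion.
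\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An open Riemannian manifold carries many harmonic functions, because the Runge theorem holds for its Laplace operator \cite{Lax,Malgrange}. In 1975, Greene and Wu \cite{GW} used this to embed every such manifold $M$ of dimension $n$ properly into $\R^{2n+1}$ by harmonic functions. Alarc\'on and L\'opez \cite{AL22} lowered the dimension from $5$ to $4$ for open Riemann surfaces, and they recorded as open the question whether $2n+1$ is the smallest embedding dimension in general. Behind this question lies the problem of deciding, for a given $M$ and a given $N$, whether $M$ admits a proper harmonic embedding into $\R^N$.

For $n\ge3$ and $N\ge n+2$, our main result solves this problem in terms of smooth topology alone, and it does so in each isotopy class:

\begin{theorem}\label{main}
Let $M$ be a connected open Riemannian manifold of dimension $n\ge3$ and let $f:M\to\R^N$ be a proper smooth embedding.
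\begin{enumerate}
\item If $N\ge n+3$, then $f$ is isotopic to a proper harmonic embedding.
\item If $N=n+2$, then $f$ is isotopic to a proper harmonic embedding if and only if it is isotopic to an embedding whose last component is a Morse exhaustion function without local maxima.
\end{enumerate}
\end{theorem}

The metric need not be complete, and isotopies are understood to be proper. General position removes the double points of a map only when $N\ge2n+1$. For $n\ge3$ we know of no published embedding theorem for arbitrary metrics below that range. Theorem \ref{main} identifies the optimal dimension in the theorem of Greene and Wu when $n\ge4$:

\begin{corollary}\label{dimension}
For $n\ge3$ and $N\ge n+2$, the existence of a proper harmonic embedding $M\to\R^N$ does not depend on the metric. For $n\ge4$, the least $N$ such that all connected open Riemannian $n$-manifolds admit proper harmonic embeddings into $\R^N$ equals the least $N$ such that they all admit proper smooth embeddings into $\R^N$.
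\end{corollary}

\begin{proof}
The conditions in Theorem \ref{main} do not involve the metric. The third normal Stiefel--Whitney class of $(\R P^4\setminus\{\mathrm{point}\})\times\R^{n-4}$ is nonzero. Hence the least $N$ for smooth embeddings is at least $n+3$, and part (1) applies.
\end{proof}

For an individual manifold the dimension can be much smaller than $2n+1$:

\begin{corollary}
If a connected open Riemannian manifold $M$ of dimension $n\ge3$ admits an injective smooth immersion into $\R^q$ with $q\ge n+1$, then it admits a proper harmonic embedding into $\R^{q+1}$. In particular, every connected open subset of $\R^n$ with any metric, and thus every Cartan--Hadamard $n$-manifold, admits one into $\R^{n+2}$.
\end{corollary}

\begin{proof}
Every connected open manifold has a Morse exhaustion function without local maxima \cite{Phillips}. We add it to the given map as the last component and apply Theorem \ref{main}.
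\end{proof}

The condition in codimension two is a real restriction, so the bound in part (1) is sharp:

\begin{corollary}
For every $n\ge3$ there is a proper smooth embedding $\R^n\to\R^{n+2}$ which is not isotopic to a proper harmonic embedding for any metric on $\R^n$.
\end{corollary}

\begin{proof}
Iterated spinning of the trefoil gives an $n$-sphere in $S^{n+2}$ whose complement has nonabelian fundamental group \cite{Rolfsen}. By removing a point of this sphere we get a proper embedding $f:\R^n\to\R^{n+2}$, which we may take to be linear outside a compact set. In the complement of $f(\R^n)$, a loop outside a large ball is freely homotopic to a multiple of the meridian. A loop representing a nontrivial commutator has linking number zero, so it cannot be moved out of this ball. By isotopy extension, the complement of any embedding isotopic to $f$ contains a loop which cannot be moved off some compact set.

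Now let the last component of an embedding be a Morse exhaustion function without local maxima. Its negative has only critical points of index $i\ge1$. In codimension two, such a point adds a handle of index $i+1$ to the complement \cite[Proposition 6.2.1]{GS}. Read from top to bottom, the complement therefore acquires only handles of index at least $2$, and every loop in it can be moved above any given height. Thus $f$ fails the condition in Theorem \ref{main}(2).
\end{proof}

For immersions there is no obstruction in any positive codimension. This is a harmonic version of the theorem of Hirsch \cite{Hirsch}:

\begin{theorem}\label{immersions}
Let $M$ be a connected open Riemannian manifold of dimension $n\ge3$. Every smooth immersion $M\to\R^N$ with $N\ge n+1$ is regularly homotopic to a proper harmonic immersion.
\end{theorem}

The bound is sharp, since a proper immersion $M\to\R^n$ is a diffeomorphism. We prove both theorems in Section \ref{sec:proof}. Our method does not settle the case of embedded hypersurfaces, $N=n+1$.

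The construction rests on the idea by which Drinovec Drnov\v sek and Kali\v snik \cite{DK} obtained families of proper holomorphic maps to $\mathbb C^2$. It goes back to Alarc\'on and L\'opez \cite{AL12}, and Alarc\'on and Forstneri\v c \cite{AF} recently applied it to families of minimal surfaces. In these works each shell of an exhaustion is cut into regions of two kinds, and approximation may spoil one component only where the other one is already large. We use infinitely many regions, which we call channels. On each channel the map undergoes large changes in only one direction, and the projection along that direction secures both properness and injectivity. Changing a map along a direction away from the singularities of the corresponding projection is the principle of Gromov and Eliashberg \cite{GE}; see also \cite{AL22}. We move the Laplacian of the map to infinity through the channels by the duality argument of Lax and Malgrange. The new steps are the separation of channels with different directions (Proposition \ref{separation}) and the construction of channels in the lowest codimensions.

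\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ is a smooth, connected, noncompact Riemannian manifold without boundary, of dimension $n\ge3$, and $\Delta$ is its Laplace operator. We fix an exponent $p\in(n,\infty)$. A \textbf{domain} is a connected, relatively compact, smoothly bounded open set. An \textbf{exhaustion function} is a continuous proper function which is bounded from below. A \textbf{ray} is a proper continuous path $[0,\infty)\to M$, or its image. An \textbf{isotopy} is a smooth proper map $[0,1]\times M\to\R^N$ which embeds each $\{t\}\times M$.

We need the following two facts about the Laplace operator.

\begin{proposition}\label{analysis}
\begin{enumerate}
\item Let $Y\subset M$ be compact. There are a compact set $Y'$ with $Y\subset\Int Y'$ and a linear operator $G$, from smooth functions supported in $Y$ to smooth functions supported in $Y'$, such that $\Delta G\rho=\rho$ near $Y$, and $G\rho_i\to0$ in $C^1(M)$ whenever $\rho_i\to0$ weakly in $L^p$.
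\item Let $U$ be a domain, $D\subset U$ a nonempty open set and $\rho\in C_c^\infty(U)$. There are $w\in C_c^\infty(U)$ and $\sigma\in C_c^\infty(D)$ for which $\rho+\Delta w-\sigma$ is arbitrarily small in $L^p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $Y'$ be the closure of a domain containing $Y$, and let $\chi\in C_c^\infty(\Int Y')$ equal $1$ near $Y$. Put $G\rho=\chi\varphi$, where $\Delta\varphi=\rho$ on $Y'$ and $\varphi=0$ on the boundary. The map $\rho\mapsto\varphi$ is bounded from $L^p$ to $W^{2,p}(Y')$ \cite[Chapter 9]{GT}, and this space embeds compactly into $C^1(Y')$.

(2) A function in the dual of $L^p(U)$ which annihilates $\Delta C_c^\infty(U)+C_c^\infty(D)$ is harmonic on $U$ and vanishes on $D$. By unique continuation \cite{Aronszajn} it is zero. The Hahn--Banach theorem shows that this subspace is dense in $L^p(U)$.
\end{proof}

We write points of $\R^N$ as $z=(z',z_N)$ with $z'=(z_1,\ldots,z_{N-1})$, and we call $z_N$ the \textbf{height}. A \textbf{direction} is a vector
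\[
e=(1,b,s),\qquad b\in\R^{N-2},\quad -1<s<1.
\]
Every nonempty open set of directions contains a basis of $\R^N$. We put
\[
\kappa(z)=\max\{z_N+z_1,\,z_N-z_1\},\qquad \lambda_e(z)=z_N-sz_1.
\]
The function $\lambda_e$ is constant on lines parallel to $e$, and $\lambda_e\le\kappa$.

\begin{definition}
A smooth map $F=(F',F_N):M\to\R^N$ is \textbf{upright} if $F'$ is bounded and $F_N$ is an exhaustion function. Let $F$ be an upright embedding and $e$ a direction. A point $x\in M$ is \textbf{$e$-visible} for $F$ if $e\notin dF_x(T_xM)$ and the line $F(x)+\R e$ meets $F(M)$ only in $F(x)$.
\end{definition}

\begin{example}\label{vertical}
Suppose that $|F'|<1$. Let $\ell\subset\R^{N-1}$ be a line parallel to $(1,b)$, and let $\Sigma\subset\R^{N-1}$ be a submanifold which meets $\ell$ in a single point $y$ and is not tangent to $\ell$. Assume that $F(M)$ agrees with $\Sigma\times\R$ near $\ell\times(t_0,\infty)$. Then the points $F^{-1}(y,t)$ with $t\ge t_0+1$ are $(1,b,s)$-visible for $|s|<\frac12$. Indeed, the part of the line $(y,t)+\R(1,b,s)$ on which $|z'|<1$ lies in $\ell\times(t_0,\infty)$ and projects injectively to $\ell$.
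\end{example}

\begin{proposition}\label{visible}
Let $F$ be an upright embedding.
\begin{enumerate}
\item Let $F_i\to F$ in $C^1$, with $F_i=F$ outside a fixed compact set. Then $F_i$ is an upright embedding for large $i$. If $x_i\to x$, $e_i\to e$ and $x$ is $e$-visible for $F$, then $x_i$ is $e_i$-visible for $F_i$ for large $i$.
\item Let the support of $w\in C_c^\infty(M)$ consist of $e$-visible points. Then $F+we$ is an upright embedding with the same $e$-visible points as $F$. If $y$ is $\tilde e$-visible for $F$ and $F(x)-F(y)\notin\Span(e,\tilde e)$ for all $x\in\supp w$, then $y$ is $\tilde e$-visible for $F+we$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The first claim is the usual stability of proper embeddings, and nontangency is an open condition. Suppose that $F_i(y_i)=F_i(x_i)+t_ie_i$ with $y_i\ne x_i$ for infinitely many $i$. The first components show that $t_i$ is bounded, so a subsequence of $y_i$ converges. Its limit is $x$, because $x$ is $e$-visible. In a chart at $x$, a subsequence of the quotients $(F_i(y_i)-F_i(x_i))/|y_i-x_i|$ converges to a nonzero vector in $dF_x(T_xM)$ parallel to $e$. This is a contradiction.

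(2) Let $\pi:\R^N\to\R^N/\R e$ be the projection. A point is $e$-visible precisely when $\pi\circ F$ is immersive there and takes its value there at no other point. Adding $we$ does not change $\pi\circ F$. Hence a singular point or a double point of $F+we$ would lie outside $\supp w$, where the map equals $F$. This proves the first claim. In the second one, $y\notin\supp w$ and the line $F(y)+\R\tilde e$ misses $(F+we)(\supp w)$.
\end{proof}

The next definition describes the data which we carry through the induction.

\begin{definition}\label{drainage}
A \textbf{channel} is the union of a compact connected subset of $M$ and a ray starting in it. Let $F$ be an upright embedding and $h$ an exhaustion function. A point $x$ is \textbf{$e$-clear} if it is $e$-visible and $\lambda_e(F(x))>h(x)$. A \textbf{drainage of $F$ above $h$} is a sequence of channels $S_k$, directions $e_k=(1,b_k,s_k)$ and functions $\rho_k\in C_c^\infty(M)$, $k\in\N$, such that:
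\begin{enumerate}
\item[$(a)$] the family $\{S_k\}$ is locally finite,
\item[$(b)$] $\kappa\circ F>h$ on $M$, and every point of $S_k$ is $e_k$-clear,
\item[$(c)$] $\inf_{l\ne k}|b_l-b_k|>0$ for every $k$,
\item[$(d)$] for every $m$ there is a compact set such that, at each point $x$ outside it, the directions $e_k$ with $k>m$ and $x\in\Int S_k$ span $\R^N$,
\item[$(e)$] $\supp\rho_k\subset S_k$ and $\Delta F=\sum_k\rho_ke_k$.
\end{enumerate}
\end{definition}

By Proposition \ref{visible}(1), the $e$-clear points form an open set.

\begin{proposition}\label{criteria}
Let $F$ be an upright embedding.
\begin{enumerate}
\item Given a drainage of $F$ and a compact set $Y'$, condition $(b)$ also holds for $F+v$ if $v$ is supported in $Y'$ and sufficiently small in $C^1$.
\item Let channels $S_k$ and directions $e_k$ satisfy $(a)$ and $(c)$, and let $S_k$ consist of $e_k$-visible points. Suppose there are compact sets $P_k\subset S_k$ such that, for every $x\in M$, the directions $e_k$ with $x\in\Int P_k$ span $\R^N$. Then $F$ has a drainage.
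\end{enumerate}
\end{proposition}

\begin{proof}
Let $R=\sup|F'|+1$.

(1) Assume that $|v|\le1$. If a line $F(x)+\R e_k$ meets $(F+v)(Y')$, then $F_N(x)\le\max_{Y'}F_N+2R+1$. So $(b)$ can fail only on a fixed compact set. This set meets finitely many channels, and Proposition \ref{visible}(1) applies.

(2) Condition $(b)$ holds with $h=F_N-R$, and $(d)$ holds with the compact set $P_1\cup\dots\cup P_m$. We split $\Delta F$ by a fine partition of unity and expand each piece in a basis of directions $e_k$ for which $P_k$ contains its support. This gives $(e)$ with $\supp\rho_k\subset P_k$.
\end{proof}

\section{Construction of proper harmonic embeddings}\label{sec:proof}

The following theorem reduces our problem to the construction of channels, in which the metric plays no role.

\begin{theorem}\label{reduction}
Let $N\ge n+2$. Every upright embedding $F:M\to\R^N$ which has a drainage is isotopic to a proper harmonic embedding.
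\end{theorem}

We will move $\rho_k$ along its channel by adding a map $we_k$ given by Proposition \ref{analysis}(2). Since $w$ may be very large, the new embedding could block the lines of another channel. To prevent this, we first shrink both channels.

\begin{proposition}\label{separation}
Let $Y,Y'$ be as in Proposition \ref{analysis}. For $i=1,2$, let $U_i$ be a domain with $\overline U_i\subset Y$, and let $o_i\in U_i$, $\rho_i\in C_c^\infty(U_i)$ and $e_i\in\R^N$, where $o_1\ne o_2$. Let $F:M\to\R^N$ be smooth and let $\Pi:\R^N\to\R^n$ be a linear surjection. Then there exist a smooth map $v$, supported in $Y'$ and arbitrarily small in $C^1$, disjoint compact connected sets $T_i$ with $o_i\in T_i\subset U_i$, and smooth functions $\tilde\rho_i$ supported in $T_i$, such that
\[
\Delta v=(\tilde\rho_1-\rho_1)e_1+(\tilde\rho_2-\rho_2)e_2\quad\text{near }Y.
\]
If $\Pi e_1=\Pi e_2=0$, then in addition $\Pi\circ(F+v)$ maps $T_1$ and $T_2$ to disjoint sets.
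\end{proposition}

\begin{proof}
Let $\Phi:M\to\R^{2n+1}$ be a harmonic embedding \cite{GW}, and let $\chi$ be as in the proof of Proposition \ref{analysis}. We are free to add to $F$ a map $\chi A\Phi$ with a small matrix $A$, since it is harmonic near $Y$. At a fixed point, the Jacobian determinant of $\Pi\circ(F+A\Phi)$ is a nonzero polynomial in $A$. By Fubini's theorem we may therefore assume that the critical set $C$ of $g=\Pi\circ F$ in $Y$ has measure zero. Then
\[
E=g\big(C\cup\partial U_1\cup\partial U_2\cup\{o_1,o_2\}\big)
\]
is compact, and both $E$ and $Y\cap g^{-1}(E)$ have measure zero. Choose $\theta\in C_c^\infty(\R^n\setminus E)$ such that $(\theta\circ g)\rho_i$ is close to $\rho_i$ in $L^p$ for $i=1,2$.

Let $Q_1,Q_2$ be disjoint closed balls in $(0,1)^n$. Let $\alpha_i$ be a smooth $\Z^n$-periodic function with mean value $1$ and support in $Q_i+\Z^n$. For $\delta>0$ put
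\[
\tilde\rho_i=\alpha_i(g/\delta)\,(\theta\circ g)\,\rho_i.
\]
The map $g$ is a local diffeomorphism near the support of $(\theta\circ g)\rho_i$, so $\tilde\rho_i\to(\theta\circ g)\rho_i$ weakly in $L^p$ as $\delta\to0$. By choosing first $\theta$ and then $\delta$, we make $G(\tilde\rho_i-\rho_i)$ as small in $C^1$ as we wish.

Let $C_i$ be the union of those balls $\delta(Q_i+\mu)$, $\mu\in\Z^n$, which meet $\supp\theta$. For small $\delta$ they miss $E$. Over each of them $g|_{U_j}$ is a proper local diffeomorphism, hence a finite trivial covering. Thus $U_j\cap g^{-1}(C_i)$ is a finite union of disjoint smooth closed balls for $i,j\in\{1,2\}$. In particular, $U_1\setminus g^{-1}(C_2)$ is connected. In this set we join $o_1$ by smooth paths to the balls which form $U_1\cap g^{-1}(C_1)$, and we denote by $\Gamma_1$ the union of $o_1$ and these paths. We define $\Gamma_2\subset U_2\setminus g^{-1}(C_1)$ in the same way. Since $n\ge3$, we can arrange that $\Gamma_1\cap\Gamma_2=\emptyset$. The sets
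\[
T_i=\Gamma_i\cup\big(U_i\cap g^{-1}(C_i)\big)
\]
are compact, connected and disjoint, and $\supp\tilde\rho_i\subset T_i$.

The image under $g$ of each ball in $T_1$ is disjoint from $g(T_2)$, and vice versa. This persists under small changes of $g$. For $x\ne y$ the affine map
\[
A\longmapsto g(x)-g(y)+\Pi A(\Phi(x)-\Phi(y))\in\R^n
\]
is surjective, while pairs $(x,y)\in\Gamma_1\times\Gamma_2$ depend on $2<n$ parameters. By Sard's theorem, adding another small map $\chi A\Phi$ to $F$ gives $g(T_1)\cap g(T_2)=\emptyset$. Finally, we add $\sum_iG(\tilde\rho_i-\rho_i)e_i$, which does not change $g$ if $\Pi e_1=\Pi e_2=0$. The sum of the three perturbations is the required map $v$.
\end{proof}

We can now carry out the induction step.

\begin{proposition}\label{step}
Let $N\ge n+2$, let $(S_l,e_l,\rho_l)_{l\in\N}$ be a drainage of $F$ above $h$, and let $\Omega_l\supset S_l$ be open sets. Given $k\in\N$, a compact set $L\subset M$ and $\epsilon>0$, there exist $v\in C_c^\infty(M,\R^N)$ with $\|v\|_{C^1}<\epsilon$ and $w\in C_c^\infty(\Omega_k)$ such that:
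\begin{enumerate}
\item the maps $F+tv$ and $F+v+twe_k$, $t\in[0,1]$, are upright embeddings whose compositions with $\kappa$ exceed $h$,
\item $\tilde F=F+v+we_k$ has a drainage $(\tilde S_l,e_l,\tilde\rho_l)_{l\in\N}$ above $h$ with $\tilde S_l\subset\Omega_l$ for all $l$ and $\tilde S_k\cap L=\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first find the channels which can interfere with $S_k$. Choose a ray $R_k\subset S_k\setminus L$, with initial point $o_k$. Since $S_k$ is connected, there is a domain $U$ containing $o_k$ and $\supp\rho_k$ whose closure lies in $\Omega_k$ and consists of $e_k$-clear points.

Let $R=\sup|F'|+1$ and let $\hat F$ be any map with $|\hat F-F|\le1$. Suppose that
\[
\hat F(x)+te_k=\hat F(y)+t'e_l,\qquad x\in\overline U,\quad y\in M,\quad l\ne k.
\]
Then $|t-t'|\le2R$ and $|tb_k-t'b_l|\le2R$, so $|t'|\,|b_k-b_l|\le2R(1+|b_k|)$. By $(c)$, the numbers $t$, $t'$ and hence $F_N(y)$ are bounded independently of $x$, $l$ and $\hat F$. So all such points $y$ lie in one compact set $Z\supset\overline U$. The set $I$ of indices $l\ne k$ with $S_l\cap Z\ne\emptyset$ is finite. For $l\in I$ choose a ray $R_l\subset S_l\setminus Z$, with initial point $o_l$, and a domain $U_l$ containing $o_l$ and $\supp\rho_l$ whose closure lies in $\Omega_l$ and consists of $e_l$-clear points.

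Let $m=\max(I\cup\{k\})$. Choose a compact set $Y$ which contains $Z$, the sets $\overline U_l$, and the compact set given by $(d)$ for this $m$. Let $Y'$ and $G$ be as in Proposition \ref{analysis}. The map $v$ will be a finite sum of perturbations supported in $Y'$. By Propositions \ref{visible}(1) and \ref{criteria}(1), we can take them so small that $\|v\|_{C^1}<\min\{1,\epsilon\}$ and that all $F+tv$ are embeddings for which $(b)$ holds and $\overline U$, $\overline U_l$ remain clear. We write $\hat F$ for $F$ plus the perturbations made so far.

In the second part we separate the channels. Take $l\in I$. Since $N-2\ge n$, there is a linear surjection $\Pi:\R^N\to\R^n$ with $\Pi e_k=\Pi e_l=0$. We apply Proposition \ref{separation} to $\hat F$ and the data $(U,o_k,\rho_k,e_k)$, $(U_l,o_l,\rho_l,e_l)$, obtaining sets $T\subset U$ and $T_l\subset U_l$. We replace $\rho_k,\rho_l$ by the new functions, and $U$ by a smaller domain containing $T$ such that $\Pi\hat F(\overline U)\cap\Pi\hat F(T_l)=\emptyset$. We repeat this for each $l\in I$, with perturbations so small that the disjointness already achieved is preserved. Put $\tilde S_l=T_l\cup R_l$ for $l\in I$, and $\tilde S_l=S_l$ for the other $l\ne k$. These channels consist of $e_l$-clear points, we have $\Delta\hat F=\sum_l\rho_le_l$ near $Y$, and
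\begin{equation}\label{apart}
\hat F(x)-\hat F(y)\notin\Span(e_k,e_l)\qquad\text{for }x\in\overline U,\ y\in\tilde S_l,\ l\ne k,
\end{equation}
because either $y\in T_l$ or $y\notin Z$.

In the third part we move $\rho_k$. Let $D$ be a small open ball around $o_k$ with $\overline D\subset U\setminus L$. Proposition \ref{analysis}(2) gives $w\in C_c^\infty(U)$ and $\sigma\in C_c^\infty(D)$ such that $r=\rho_k+\Delta w-\sigma$ is as small as we wish in $L^p$. The last summand of $v$ is $-(Gr)e_k$, which does not affect \eqref{apart}. Put $\tilde S_k=\overline D\cup R_k$.

By Proposition \ref{visible}(2), the maps $F+v+twe_k$ are upright embeddings. On $\supp w$ we have
\[
\kappa(F+v+twe_k)\ge\lambda_{e_k}(F+v)>h,
\]
which proves (1). The same proposition shows that $\tilde S_k$ is $e_k$-clear for $\tilde F$ and, in view of \eqref{apart}, that $\tilde S_l$ is $e_l$-clear for $\tilde F$ when $l\ne k$. So $(b)$ holds. Conditions $(a)$, $(c)$ and $(d)$ hold because only finitely many channels have changed. Finally, the map
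\[
\Delta\tilde F-\sigma e_k-\sum_{l\ne k}\rho_le_l
\]
has compact support in $M\setminus Y$. By $(d)$ and a partition of unity, it is a finite sum $\sum_{l>m}\sigma_le_l$ with $\sigma_l\in C_c^\infty(\Int S_l)$. Replacing $\rho_k$ by $\sigma$ and adding $\sigma_l$ to $\rho_l$ gives $(e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Choose a locally finite family of open sets $\Omega_l\supset S_l$, an exhaustion $L_1\subset L_2\subset\cdots$ of $M$ by closures of domains with $L_j\subset\Int L_{j+1}$, and a sequence $(k_i)$ in which every natural number occurs infinitely often. Starting with $F^0=F$, we apply Proposition \ref{step} with $k=k_i$ and $L=L_i$ to obtain
\[
F^i=F^{i-1}+v_i+w_ie_{k_i},\qquad\|v_i\|_{C^1}<\epsilon_i.
\]
After this step we replace $\Omega_{k_i}$ by $\Omega_{k_i}\setminus L_i$. With $\epsilon_0=1$, we take $\epsilon_i<\min\{2^{-i^2},\epsilon_{i-1}/2\}$ so small that, for $j\le i$, every map within $2\epsilon_i$ of $F^{i-1}$ in $C^1(L_j)$ is an embedding of $L_j$.

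Fix $j$. Initially only finitely many sets $\Omega_l$ meet $L_j$, so after finitely many steps none does. From then on $F^i-F^{i-1}=v_i$ on $L_j$, and $\Delta F^i=0$ there by $(e)$. Hence $F^i$ converges locally in $C^1$ to a harmonic map $u:M\to\R^N$, which embeds every $L_j$ by the choice of the numbers $\epsilon_i$. Since $\kappa\circ u\ge h$, it is a proper embedding.

We run through the isotopy from $F^{i-1}$ to $F^i$ given by Proposition \ref{step}(1) during the interval $[1-2^{1-i},1-2^{-i}]$, using rescaled copies of one smooth parametrisation which is stationary near the junctions. Interior estimates for the harmonic maps $v_i|_{L_j}$ and the bound $\epsilon_i<2^{-i^2}$ show that the resulting homotopy from $F$ to $u$ is smooth also at time $1$. It is proper because its composition with $\kappa$ is at least $h$.
\end{proof}

It remains to construct channels. We begin by making the embedding upright.

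\begin{proposition}\label{upright}
Let $N\ge n+2$ and let $f:M\to\R^N$ be a proper embedding.
\begin{enumerate}
\item If $f_N$ is an exhaustion function, then $f$ is isotopic to an upright embedding $F$ with $|F'|<1$ and $F_N=f_N$.
\item If $0\notin f(M)$, then $f$ is isotopic to an upright embedding $F$ with $F_N=|f|$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Compose $f$ with the maps $z\mapsto(\mu(z_N)^tz',z_N)$, $t\in[0,1]$, where $\mu$ is a sufficiently small positive smooth function.

(2) The map $f/|f|$ is not onto the unit sphere, so after a rotation it omits the south pole. Let $\phi_t$ be the gradient flow of the height on the sphere. If the smooth function $\tau>0$ is large enough, then the norm-preserving isotopy $z\mapsto|z|\phi_{t\tau(|z|)}(z/|z|)$ carries $f(M)$ into $\{z_N>0\}$. The maps $z\mapsto(z',(1-t)z_N+t|z|)$ embed this half-space and do not decrease the norm. They turn the last component into $|f|$, and we finish by (1).
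\end{proof}

For $m\ge0$ let $W_m\subset\R^{N-2}$ be the open ball of radius $\frac14$ centred at $(m,0,\ldots,0)$. We choose the channels in stages. At stage $m$ we use finitely many directions $(1,b,s)$ with distinct $b\in W_m$, and this ensures condition $(c)$.

\begin{proof}[Proof of Theorem \ref{main}(1)]
After a translation and an application of Proposition \ref{upright}, we have an upright embedding $F$. Choose an exhaustion of $M$ by compact sets $K_m\subset\Int K_{m+1}$, with $K_{-1}=K_0=\emptyset$, whose complements have no relatively compact components.

Let $m\ge0$ and $x\in K_{m+1}\setminus\Int K_m$. Take a smooth ray $\gamma$ from $x$ in $M\setminus K_{m-1}$. The vectors $r(F(y)-F(\gamma(t)))$, with $r\in\R$, $y\in M$ and $t\ge0$, depend on $n+2<N$ parameters. The tangent vectors to $F(M)$ along $\gamma$ depend on $n+1$ parameters. Together they form a cone of measure zero, so $\gamma$ consists of $e$-visible points for almost every direction $e$. Choose a basis of such directions with $b\in W_m$, and a closed ball $P\subset M\setminus K_{m-1}$ around $x$ which is visible in all of them. We take the channel $P\cup\gamma$ once with each direction of this basis.

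The interiors of finitely many such balls cover $K_{m+1}\setminus\Int K_m$, and a small generic change of their directions makes the vectors $b$ distinct. The channels of stage $m$ miss $K_{m-1}$, so the whole family is locally finite. Proposition \ref{criteria}(2) and Theorem \ref{reduction} complete the proof.
\end{proof}

In codimension two this dimension count fails. We will instead use vertical rays, as in Example \ref{vertical}. Let $\B$ be the open unit ball of $\R^{n+1}$. For an upright embedding $F:M\to\B\times\R$ we consider the \textbf{slices}
\[
\Sigma_t=\{y\in\B:(y,t)\in F(M)\}.
\]
The next proposition is a form of the standard decomposition into embedded handles (compare \cite[Section 6.2]{GS} and \cite{BP}). We give the proof because we need the explicit formula.

\begin{proposition}\label{normal}
Let $N=n+2$ and let $f:M\to\R^N$ be an embedding such that $f_N$ is a Morse exhaustion function without local maxima. Then $f$ is isotopic to an upright embedding into $\B\times(1,\infty)$ with the following property. For each integer $m\ge0$, on the interval $3m-1\le t\le3m+4$ one of two cases occurs.

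In the \emph{noncritical case}, $\Sigma_t$ is a closed submanifold independent of $t$.

In the \emph{critical case}, $\Sigma_{3m}$ is a closed submanifold, possibly empty, and there is an $n$-dimensional submanifold $H\subset\B$ with coordinates $(\xi,\zeta)\in\R^j\times\R^{n-j}$, $|\xi|^2+|\zeta|^2<25$, where $j<n$, such that $\Sigma_t\setminus H$ is independent of $t$ and
\begin{equation}\label{model}
\Sigma_t\cap H=\{|\zeta|^2=|\xi|^2-1+\beta(t)\psi(|\xi|^2)\}.
\end{equation}
Here $\beta$ is smooth, $\beta=0$ for $t\le3m+1$, $\beta=1$ for $t\ge3m+2$, and $\beta'>0$ in between. The function $\psi\ge0$ is smooth on $[0,\infty)$ and satisfies
\begin{equation}\label{psi}
\supp\psi\subset[0,5],\qquad\psi(0)>1,\qquad\psi'>-1.
\end{equation}
\end{proposition}

\begin{proof}
We apply Proposition \ref{upright}(1), a small perturbation and a diffeomorphism of the height axis. After this, every critical value of the height has the form $c=3m+\frac32$ with $m\ge0$, and it belongs to a single critical point, of some index $j<n$.

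The map $F'$ embeds a neighbourhood of this point into $\B$. By the Morse lemma, for small $\epsilon>0$ a smaller neighbourhood has coordinates $(\xi,\zeta)$ as in the statement, in which $F_N=c+\epsilon(|\zeta|^2-|\xi|^2)$. Let $H$ be its image under $F'$. As $F$ is a proper embedding, for small $\epsilon$ we have
\[
\Sigma_{c+\epsilon\tau}\cap H=\{|\zeta|^2=|\xi|^2+\tau\},\qquad|\tau|\le1.
\]
Choose $\psi$ as in \eqref{psi} with $0\le\psi\le2$ and $\psi=2$ near $0$. For $-1\le\sigma\le\tau\le1$ consider
\[
(\Sigma_{c+\epsilon\sigma}\setminus H)\cup\{|\zeta|^2=|\xi|^2+\sigma+\tfrac12(\tau-\sigma)\psi(|\xi|^2)\}.
\]
Near the origin of $H$ this set does not depend on $\sigma$. Elsewhere it is a smoothly varying submanifold, since $\psi'>-1$. For $\sigma=\tau$ it is $\Sigma_{c+\epsilon\tau}$, and for $\sigma=-1$ it has the form \eqref{model} with $\beta=(\tau+1)/2$. Sliding $\sigma$ from $\tau$ to $-1$ therefore gives a height-preserving isotopy of the part of $F(M)$ between the heights $c\pm\epsilon$, which fixes the bottom slice.

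To assemble these isotopies, first replace $\Sigma_t$ by $\Sigma_{\mu(t)}$. Here $\mu$ is smooth and nondecreasing, $\mu(t)-t$ is bounded, and $\mu(t)=c+\epsilon(2\beta(t)-1)$ on $[3m+1,3m+2]$ for each critical value $c=3m+\frac32$. Linear interpolation between the identity and $\mu$ realises this change by an isotopy. Now work upwards. On each of these intervals we slide $\sigma$ as above. On the intervals between them the slices move by an isotopy, which we undo. By the isotopy extension theorem, the resulting motion of the top slice of an interval is induced by a compactly supported isotopy of $\B$, and we apply the latter to all higher slices. Each slice is moved only finitely many times, so these moves combine to an isotopy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $u$ be a proper harmonic embedding. After a generic translation, $0\notin u(M)$ and $|u|^2$ is a Morse function \cite[Theorem 6.6]{Milnor}. It has no local maxima, because $\Delta|u|^2=2|du|^2>0$. Proposition \ref{upright}(2) now shows that the condition is necessary.

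Conversely, let $F$ be given by Proposition \ref{normal}. We identify $M$ with its image. At stage $m=0,1,\ldots$ we change $F(M)$ by an isotopy which is fixed at heights at most $3m+1$, preserves heights outside $[3m+1,3m+2]$, and retains the form given in Proposition \ref{normal}. Then we choose channels for the points with heights in $[3m,3m+3]$. We also keep a finite set $\Lambda_m$ of lines in $\R^{n+1}$, starting with $\Lambda_0=\emptyset$, such that:
\begin{enumerate}
\item[$(*)_m$] each line in $\Lambda_m$ meets $\Sigma_{3m}$ in exactly one point and is not tangent to it.
\end{enumerate}
The slices with $3m\le t\le3m+4$ will agree with $\Sigma_{3m}$ near these lines.

Write $\Sigma=\Sigma_{3m}$. In the critical case put
\[
D=\{|\xi|\le1,\ \zeta=0\},\qquad H_\eta=\{|\xi|^2\le1+\eta,\ |\zeta|^2\le\eta\}\quad(0<\eta<1).
\]
The disc $D$ meets $\Sigma$ exactly in its boundary, and the sets $H_\eta\subset H$ decrease to $D$ as $\eta\to0$. In the noncritical case put $D=H_\eta=\emptyset$ and make no changes to $F$.

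We first move $D$ off the lines in $\Lambda_m$. Since $\dim\partial D<n-1$, we can move $\partial D$ within $\Sigma$ away from the finitely many points in $(*)_m$. Since $\dim D+1<n+1$, we can then move the rest of $D$ off the lines. This is where the absence of local maxima is used. Both moves are induced by a compactly supported isotopy of $\B$ which preserves $\Sigma$. We apply it to $H$ and to all slices with $t\ge3m+1$.

Next we make the handle thin. The functions $\psi$ in \eqref{psi} form a convex set, and for each of them \eqref{model} defines a smooth hypersurface in $H\times\R$. So we can replace $\psi$ by any other such function through an isotopy, carrying the higher slices along as before. For a number $\eta$ to be fixed below, we choose $\psi$ with support in $[0,1+\eta]$. The function $r\mapsto r-1+\beta(t)\psi(r)$ is increasing and equals $\eta$ at $r=1+\eta$. Therefore
\begin{equation}\label{thin}
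\Sigma_t\setminus H_\eta=\Sigma\setminus H_\eta,\qquad3m-1\le t\le3m+4.
\end{equation}
Every point $x\in F(M)$ with height in $[3m,3m+3]$ is now joined to the height $3m+3$ by an ascending path $\gamma_x$ in $F(M)$. If $x'\notin H_\eta$, the path is vertical. Otherwise we keep $\xi$ fixed and let $\zeta$ move along a half-line from the origin of $\R^{n-j}$, as \eqref{model} prescribes. The projection of $\gamma_x$ to $\B$ lies in $\Sigma\cup H_\eta$ and has diameter $O(\sqrt\eta)$, uniformly in $x$.

We now choose $\eta$. Let $y\in\Sigma\cup D$. Put $X_y=H$ if $y\in D$, and $X_y=\Sigma$ otherwise. For small $\eta$, the set $\Sigma\cup H_\eta$ is contained in $X_y$ near $y$. The chords from $y$ to $\Sigma\cup D$ and the tangent space $T_yX_y$ lie in a cone of dimension at most $n$ in $\R^{n+1}$. Hence there is $b_y\in W_m$ such that the line $y+\R(1,b_y)$ meets $\Sigma\cup D$ only in $y$ and is not tangent to $X_y$. The compactness argument in Proposition \ref{visible}(1) gives a neighbourhood $V_y$ of $y$ with the following property for all small $\eta$: for each $\tilde y\in V_y\cap(\Sigma\cup H_\eta)$, the line $\tilde y+\R(1,b_y)$ meets $\Sigma\cup H_\eta$ only in $\tilde y$ and is not tangent to $X_y$.

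Finitely many sets $V_y$ cover $\Sigma\cup D$. We fix $\eta$ so small that this property holds for all of them, that the projection of every path $\gamma_x$ lies in one of them, and that $H_\eta$ misses the lines in $\Lambda_m$. By \eqref{thin}, each $\gamma_x$ then consists of $(1,b_y,0)$-visible points for some $y$, and the slices with $3m\le t\le3m+4$ agree with $\Sigma$ near the lines in $\Lambda_m$.

By Proposition \ref{visible}(1), there is a closed ball $P_x\subset F(M)$ around $x$, with heights in $[3m-\frac12,3m+\frac72]$, such that $P_x\cup\gamma_x$ is $e$-visible for all $e$ near $(1,b_y,0)$. We select finitely many points $x$ such that the interiors of their balls cover the part of $F(M)$ with heights in $[3m,3m+3]$. For each of them we choose a basis of such directions $e=(1,b,s)$, with $|s|<\frac14$ and with all $b\in W_m$ distinct. If $(y_x,3m+3)$ is the endpoint of $\gamma_x$, we add the lines $y_x+\R(1,b)$ to $\Lambda_m$ and obtain $\Lambda_{m+1}$. The endpoint is also $(1,b,0)$-visible, so $(*)_{m+1}$ holds. This completes stage $m$.

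The isotopies of all stages combine to an isotopy from $F$ to an upright embedding. Its image contains the channels
\[
P_x\cup\gamma_x\cup\big(\{y_x\}\times[3m+3,\infty)\big),
\]
which we take once with each direction $e$ chosen for $x$. The lines parallel to $e$ through $P_x\cup\gamma_x$ meet $\B\times\R$ only below the height $3m+4$, where later stages change nothing. So $P_x\cup\gamma_x$ remains $e$-visible. The vertical ray is $e$-visible by Example \ref{vertical} with $t_0=3m+2$. The channels of stage $m$ lie at heights at least $3m-\frac12$, so the family is locally finite. We conclude by Proposition \ref{criteria}(2) and Theorem \ref{reduction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{immersions}]
For an upright immersion $F$, call $x$ $e$-visible if $e\notin dF_x(T_xM)$, and omit $(c)$ from Definition \ref{drainage}. Visibility is again an open condition. If $\supp w$ is $e$-visible, then $F+we$ is an immersion with the same $e$-visible points, and nothing changes outside $\supp w$. Proposition \ref{criteria} holds as before. In Proposition \ref{step}, condition \eqref{apart} can be replaced by $\overline U\cap\tilde S_l=\emptyset$. So we may take $Z=\overline U$ and use Proposition \ref{separation} with an arbitrary $\Pi$, which removes the assumption $N\ge n+2$. The proof of Theorem \ref{reduction} then shows that an upright immersion with a drainage is regularly homotopic to a proper harmonic immersion.

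In positive codimension, every immersion into $\R^N$ is regularly homotopic to one within distance $1$ of any given continuous map \cite{Hirsch,Gromov}. We may thus start with an upright immersion $F$. If $N\ge n+2$, the proof of Theorem \ref{main}(1) gives a drainage, since only the tangent vectors along a ray have to be avoided. Let $N=n+1$. We will insert thin overhanging ridges along a family of rays.

We first describe the cross-section of a ridge. Choose a smooth function $\theta:[0,\infty)\to[0,\frac{2\pi}3]$ which is linear near $0$, increases strictly from $0$ to $\frac{2\pi}3$, then decreases to $0$, vanishes beyond $\frac12$, and satisfies $\int_0^r\cos\theta>0$ for $r>0$. Let $\beta:[0,\infty)\to[0,1]$ be smooth and nondecreasing, vanish exactly on $[0,1]$, and equal $1$ on $[2,\infty)$. We rotate the plane curve
\[
r\longmapsto\Big(\int_0^r\cos(\beta(t)\theta),\ \int_r^\infty\sin(\beta(t)\theta)\Big)
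\]
about the last axis of $\R^n$. The resulting hypersurface has a rotationally symmetric parametrisation $\iota_t:\R^{n-1}\to\R^n$, depending smoothly on $\beta(t)$, with $\iota_t(y)=(y,0)$ if $t\le1$ or $|y|\ge1$. Its unit normal $\nu_t(y)$ makes the angle $\beta(t)\theta$ with the axis. For $t>1$, the normal maps the central closed disc, on which $\theta$ increases, homeomorphically onto a spherical cap of radius $\frac{2\pi}3\beta(t)$.

Let $a:[0,\infty)\to\R^n\setminus\{0\}$ be continuous and constant on $[0,2]$, and put
\[
A=\{(t,y):\nu_t(y)\cdot a(t)\ne0\}.
\]
We claim that:
\begin{enumerate}
\item[(i)] every point of $A$ in a central disc with $t>1$, and also $(1,0)$ if it lies in $A$, is the initial point of a ray in $A\cap\{|y|\le1\}$ along which $t$ is nondecreasing,
\item[(ii)] every other point of $A$ with $t>1$ and $|y|<1$ is joined within $A$, with $t$ fixed, to the central disc or to $\{|y|=1\}$.
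\end{enumerate}
For (i), we keep the normal constant until $t=2$. The intersection of a cap of radius $\frac{2\pi}3$ with any open hemisphere of $S^{n-1}$ is nonempty and path connected, because $n\ge3$. So we can continue for all $t$, alternately increasing $t$ and moving within the disc. For (ii), we move along the radius through $y$. Outside the central disc the normal turns monotonically in a fixed plane through an angle less than $\pi$. Hence $\nu_t\cdot a(t)$ has no zero on at least one of the two sides of $y$.

Now cover $M$ by the interiors of a locally finite family of small closed balls $P_\alpha$, each visible in all directions of some nonempty open set $\mathcal E_\alpha$. After a $C^1$-small change of $F$ and a shrinking of the sets $\mathcal E_\alpha$, the map $F$ is affine in a small chart inside each $P_\alpha$. Choose a locally finite family of disjoint, smoothly embedded rays $\gamma_\alpha$ such that $\gamma_\alpha|_{[0,2]}$ is a straight segment in that chart. We take the rays transverse to the boundaries of all the balls, with no point $\gamma_\alpha(1)$ on these boundaries.

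Along each ray $\gamma$ choose tubular coordinates $(t,y)$. By adding a normal coordinate $\tau$, extend $F$ to a local diffeomorphism $\Psi(t,y,\tau)$, which we take to be affine for $t\le2$. For a small positive function $\delta(t)$ define
\[
\tilde F(t,\delta(t)y)=\Psi(t,\delta(t)\iota_t(y)),\qquad|y|\le2,
\]
and let $\tilde F=F$ elsewhere. This is an upright immersion, and scaling $\beta$ to zero gives a regular homotopy to $F$. From now on we use the rescaled coordinate $y$ of this formula and call $\{t>1,\ |y|<1\}$ the \emph{tube} around $\gamma$.

Almost every direction $e$ is nowhere tangent to the curves $F\circ\gamma_\alpha$, and we use only such directions. Let $a(t)\ne0$ be the $(y,\tau)$-component of $d\Psi_{(t,0,0)}^{-1}(e)$, and let $A_e$ be the corresponding set $A$. The tangent space of $\tilde F$ is the image under $d\Psi$ of the span of $\{0\}\times d\iota_t(\R^{n-1})$ and $(1,\delta'\iota_t+\delta\,\partial_t\iota_t)$. Hence a compact subset of $A_e$ is $e$-visible for $\tilde F$ if $\delta$ and $|\delta'|$ are small enough on it.

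For thin tubes, the set $P_\alpha^*$ obtained from $P_\alpha$ by removing all the tubes is compact and connected, and it is $e$-visible for $e\in\mathcal E_\alpha$. By attaching the ray from $\gamma_\alpha(1)$ given by (i), we obtain a channel $S(\alpha,e)$. We take these channels for a basis of directions in each $\mathcal E_\alpha$.

It remains to cover the closed tubes. Given a point $(t,y)$ of the closed tube around $\gamma$, choose $\alpha$ with $\gamma(t)\in\Int P_\alpha$. For almost every $e\in\mathcal E_\alpha$ the point lies in $A_e$, and so does a small closed ball around it. By (i) and (ii), this ball extends to a channel, either by a ray in $A_e$, or by a path in $A_e$ to $P_\alpha^*$ followed by $S(\alpha,e)$. We do this for a basis of directions, and for finitely many balls whose interiors cover each piece $m\le t\le m+1$ of each closed tube.

The resulting family of channels is locally finite. The directions, and the balls and paths in the coordinates $(t,y)$, were chosen independently of $\delta$. On each bounded interval of each ray we thus have only finitely many smallness conditions on $\delta$ and $|\delta'|$, and they can all be met. Proposition \ref{criteria}(2) gives a drainage of $\tilde F$, which completes the proof.
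\end{proof}

\end{document}
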